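# Differentially Private All-Pairs Shortest Distances Below the Cube-Root Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the release of all shortest-path distances in a public undirected graph with private edge weights. When the shortest paths are public, this is a range query problem with optimal additive error $\widetilde\Theta(n^{1/4})$. When they depend on the weights, the best known error on general graphs is $n^{1/3+o(1)}$.

We show that $1/3$ is not the right exponent. On every graph with polynomially bounded weights, we obtain error $\widetilde O(n^{1/3-c})$ under $(\varepsilon,\delta)$-DP and $O(n^{1/2-c})$ under $\varepsilon$-DP, for a constant $c>0$. Both bounds come from a compression theorem for distances whose nearly shortest paths cover few vertices. The constant is very small, and the mechanisms are not efficient.

## 1 Introduction

In Sealfon's model [Sea16], the topology of a network is public and its edge weights are sensitive. The central task is to release all-pairs shortest distances (APSD) with small additive error. Deng, Gao, Upadhyay and Wang [DGUW23] studied the variant with public paths and achieved error $\widetilde O(n^{1/4})$, which is optimal [BDG+24]. They left open how far the bounds for APSD itself can be improved.

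The $(\varepsilon,\delta)$-DP error for APSD has fallen from $\widetilde O(n)$ [Sea16] to $\widetilde O(n^{1/2})$ [CGK+23, FLL22], and recently to $n^{1/3+o(1)}$ [FLZ26]. The last bound balances two costs. Distances among $s$ random hubs are released with error about $\sqrt s$. A path reaches a hub within about $n/s$ edges, and each of them adds one unit of error. With public paths these edge errors cancel. With private paths they do not, because the minimum favors edges whose noise is negative. The hub bound is already optimal [FLZ26], so progress along this route must beat the linear cost of the edges.

### 1.1 Our Setting and Results

We consider arbitrary undirected graphs, including dense ones, with weights at most $n^K/\varepsilon$ for a fixed $K$. The constant $c>0$ depends only on $K$.

**Result 1** (informal version of Theorem 1). *There is an $\varepsilon$-DP mechanism for APSD with error $O(n^{1/2-c}/\varepsilon)$.*

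**Result 2** (informal version of Theorem 2). *There is an $(\varepsilon,\delta)$-DP mechanism for APSD with error $O(n^{1/3-c}\operatorname{polylog}(1/\delta)/\varepsilon)$.*

The best published pure-DP bound we know is $\widetilde O(n^{2/3}/\varepsilon)$ [CGK+23]. Result 2 uses the same single-edge adjacency as [FLZ26] and lowers their exponent.

We do not reach the lower bound $\widetilde\Omega(n^{1/4})$. Also, the algorithm of [FLZ26] runs in polynomial time and needs no weight bound, and ours have neither property.

### 1.2 Main Techniques

**Tubes.** The *tube* of a pair is the set of vertices on its nearly shortest paths. Large tubes contain hubs, so only small tubes matter. Rounding a weight perturbation of $\ell_1$-norm $r$ takes about $r$ bits and gives error $S$ on tubes of size $S$. We reduce both the description length and the error by polynomial factors. Short descriptions then yield private mechanisms.

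**Gaining a factor of two.** We choose a route optimistically, giving each step a bonus equal to its uncertainty. We then evaluate the route by describing a few random regions more precisely. If the route is poor, the tube must contain many vertices that were absent at a smaller scale. This cannot happen at every scale.

**Gaining a polynomial factor.** Because of a union bound, each factor of two uses up a polylogarithmic range of tube sizes. We therefore recurse on a much smaller random skeleton of each tube. The resulting losses in the exponent are summable.

### 1.3 Related work

**Private distances and range queries.** Fan, Liu and Zou [FLZ26] is the closest work, and we use their terminal mechanism for Result 2. They also prove a nearly tight bound for planar graphs, and they report that Deng obtained $n^{1/3+o(1)}$ independently. Sharper bounds are known for very small weights [CGK+23]. For public paths, error $\widetilde O(n^{1/4})$ is possible even with pure DP [ABD+24].

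**Borrowed ideas.** Hub sampling follows [CGK+23, FLL22]. Refining random regions is precision sampling [AKO10], and optimistic selection is familiar from bandit algorithms. Lemma 2.4 builds on the exponential mechanism [MT07], packing arguments [HT10] and inverse sensitivity [AD20]. Lemma 2.5 combines Winnow [Lit88] with hopsets. We claim no novelty for these two auxiliary lemmas.

## 2 Preliminaries

**Notation.** The graph $G=(V,E)$ is connected and has $n$ vertices, and $d_w$ is its metric under weights $w\ge0$. Metrics may take the value zero. The *closure* of a collection of upper bounds on a metric is the shortest-path metric that they define. Note that $\|d_w-d_{w'}\|_\infty\le\|w-w'\|_1$.

### 2.1 The Model for Distances and Privacy

**Definition 1.** Weights $w,w'$ are *$\ell_1$-neighbors* if $\|w-w'\|_1\le1$. They are *single-edge neighbors* if they also differ on only one edge. A mechanism $\mathcal A$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal A(w)\in O]\le e^\varepsilon\Pr[\mathcal A(w')\in O]+\delta$ for all neighbors and events $O$. Its *error* is $\|\mathcal A(w)-d_w\|_\infty$.

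In all proofs we measure weights in units of $1/\varepsilon$, so accuracy is required on $\Omega=[0,n^K]^E$. We assume that $n$ is large in terms of $K$, since otherwise input perturbation suffices.

### 2.2 Standard Technical Tools

**Proposition 2.1** ([FLZ26, Corollary 2]). *Under single-edge adjacency, the distances among $h\ge2$ public terminals can be released with $(\varepsilon,\delta)$-DP and error $\sqrt h\,e^{O(\sqrt{\log h})}\operatorname{polylog}(n,1/\delta)/\varepsilon$, with probability $1-1/(3n)$.*

**Proposition 2.2** ([HP19], with $k=4$). *Let $0<\theta<1$. To any weighted undirected graph on $N$ vertices one can add $O(N^{1+1/31})$ edges, weighted by distance, so that every pair has a $(1+\theta)$-approximate shortest path with $O(\theta^{-4})$ edges.*

**Proposition 2.3** ([MN07, Lemma 3.1]). *For every $\Delta>0$, a finite metric space has a random partition $P$ into sets of diameter at most $\Delta$ such that, for all $z$ and $0<t\le\Delta/8$,*
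$$\Pr[B(z,t)\subseteq P(z)]\ge\big(|B(z,\Delta/8)|/|B(z,\Delta)|\big)^{16t/\Delta}.$$

Call a set of weight vectors *$\alpha$-separated* if their metrics are pairwise more than $\alpha$ apart in $\ell_\infty$. The next two lemmas are proved in the appendices.

**Lemma 2.4.** *Fix $\xi>0$. Let $\mathcal W\subseteq\Omega$ and $\alpha\ge n^{1/4}$. Suppose that, for all $w\in\mathcal W$ and $r\ge\alpha$, every $\alpha$-separated subset of $\mathcal W$ within $\ell_1$-distance $r$ of $w$ has size at most $\exp(rn^{-\xi})$. Then some mechanism is $(\varepsilon/2)$-DP for all $\ell_1$-neighbors and has error $\alpha n^{o(1)}$ on inputs in $\mathcal W$, with probability $1-n^{-2}$.*

**Lemma 2.5.** *Let $w^0\in\Omega$ and $r\ge n^{1/4}$. Given $w^0$, every $w\in\Omega$ with $\|w-w^0\|_1\le r$ has:*

*(a) a description of $\widetilde O(rn^{-0.01})$ bits that yields a metric $\rho$ with $d_w\le\rho\le(1+n^{-0.01})d_w+n^{0.1}$;*

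*(b) for $1\le\beta\le r$, a description of $\widetilde O((r/\beta)^2)$ bits that determines $d_w$ within $\widetilde O(\beta)$.*

### 2.3 Tubes

**Definition 2.** For a metric $d$, let
$$T_\tau(u,v)=\{z\in V: d(u,z)+d(z,v)\le d(u,v)+\tau\}.$$
A *chain* is a sequence of points, and its consecutive pairs are *hops*. Its *excess* is its length minus the distance between its ends. We write $\mathrm{ex}(y,y'\mid u,v)$ for the excess of the chain $u,y,y',v$.

**Observation 2.6.** *The following hold, with tube sizes counted in any fixed set of points.*

1. *$T_\tau(y,y')\subseteq T_{\tau+\mathrm{ex}(y,y'\mid u,v)}(u,v)$, and $\mathrm{ex}(z,z'\mid u,v)\le\mathrm{ex}(z,z'\mid y,y')+\mathrm{ex}(y,y'\mid u,v)$.*
2. *In a chain of excess at most $\Sigma$, two hops have disjoint $\Sigma$-tubes if a hop longer than $3\Sigma$ lies between them.*
3. *Let a chain from $u$ to $v$ have excess at most $b$, and let $\Lambda+b\le\Sigma$. Call a pair* short *if its distance is at most $10\Sigma$, and* light *if $|T_\Lambda|\le s$. The chain can be cut into at most $1+4|T_{\Lambda+b}(u,v)|/s$ pieces, each short, light, or a single hop.*

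*Proof.* Part 1 is the triangle inequality. For part 2, rerouting through a common point would add at most $2\Sigma$ and remove more than $3\Sigma$, giving negative excess.

For part 3, repeatedly advance to the first point that forms neither a short nor a light pair with the current start. Call this pair a *cell*. A cell consists of a short or light piece and one hop. What remains after the last cell is short or light. By parts 1 and 2, the cells' $\Lambda$-tubes lie in $T_{\Lambda+b}(u,v)$ and cover each point at most twice. ∎

## 3 An $\varepsilon$-DP Algorithm for All-Pairs Distances

**Theorem 1.** *For every $K$ there is $c>0$ with the following property. For every graph and $\varepsilon\in(0,1)$, some mechanism is $\varepsilon$-DP for $\ell_1$-neighbors and, on weights at most $n^K/\varepsilon$, has error $O(n^{1/2-c}/\varepsilon)$ with probability $1-1/n$.*

Both theorems rest on the following statement, proved in Section 5. Put $\Lambda_0=n^{0.26}$. Given $\zeta>0$, call a metric $D\ge d_w$ a *sketch* of $w$ if
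$$D(u,v)\le d_w(u,v)+3\Lambda_0+8n^{-2\zeta}|T_{\Lambda_0}(u,v)|\quad\text{for all }u,v,$$
and $D\le d_w+\Lambda_0$ on edges of shortest paths and on pairs at distance at most $\Lambda_0\log^2n$.

**Proposition 3.1** (Compression). *For every $K$ there is $\zeta\in(0,0.01)$ such that the following holds. Let $r\ge n^{1/4}$, and let $\mathcal F\subseteq\Omega$ be a finite set within $\ell_1$-distance $r$ of some $w^0\in\Omega$. Then some family of $\exp(\widetilde O(rn^{-\zeta}))$ metrics contains sketches of at least half of $\mathcal F$.*

Call $H\subseteq V$ an *$S$-hub set* for $w$ if it meets every $\Lambda_0$-tube with more than $S$ vertices. Sampling vertices with probability $4\ln n/S$ gives one of size $\widetilde O(n/S)$, with probability $1-O(n^{-2})$.

**Lemma 3.2.** *Let $D$ be a sketch of $w$, let $H$ be an $S$-hub set with $S\ge n^{1/3}$, and write $d=d_w$. The closure of $D$ and of the true distances within $H$ has error $\widetilde O(n^{-2\zeta}S)$, using at most one distance within $H$ per pair.*

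*Proof.* Use Observation 2.6(3) with $\Lambda=\Lambda_0$, $b=0$, $s=S$ and $\Sigma=\Lambda_0(1+\log_2n)$. On each piece of a shortest path, $D$ has error at most $\beta=11n^{-2\zeta}S\ge\Lambda_0$.

We claim, for $i\le1+\log_2n$, that if $|T_{i\Lambda_0}(x,y)|<2^i$, then some $h\in H\cup\{y\}$ satisfies
$$D(x,h)+d(h,y)\le d(x,y)+5i\beta.$$
The case $i=0$ is vacuous. If a shortest path from $x$ to $y$ has at most two cells, take $h=y$.

Otherwise its first and third cells have disjoint $i\Lambda_0$-tubes. One of them, $(x',y')$, therefore has fewer than $2^{i-1}$ points in that tube. Its $\Lambda_0$-tube contains a hub $h'$, and $T_{(i-1)\Lambda_0}(x',h')\subseteq T_{i\Lambda_0}(x',y')$. Apply induction to $(x',h')$. Reaching $x'$ costs error at most $4\beta$, and the detour through $h'$ costs at most $\Lambda_0$. This proves the claim.

Take $i=1+\lfloor\log_2n\rfloor$. Apply the claim to $(u,v)$ to get $h$. If $h\ne v$, apply it to $(v,h)$ to get $h'\in H$. Then $D(u,h)+d(h,h')+D(h',v)\le d(u,v)+10i\beta$. ∎

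### 3.1 Proof of Theorem 1

We apply Lemma 2.4 with $\mathcal W=\Omega$ and $\alpha=n^{1/2-\zeta/2}$. Let $\mathcal F$ be $\alpha$-separated and contained in a ball of radius $r\ge\alpha$.

If $r\le n^{1-3\zeta/2}$, Lemma 2.5(b) gives $\log|\mathcal F|=\widetilde O(r^2/\alpha^2)=\widetilde O(rn^{-\zeta/2})$.

Otherwise put $S=n^{1/2+\zeta}$. Describe a vector by a sketch, an $S$-hub set, and its hub distances rounded to integers. By Proposition 3.1, half of $\mathcal F$ can be described with $\widetilde O(rn^{-\zeta}+n^{1-2\zeta})=\widetilde O(rn^{-\zeta/2})$ bits. By Lemma 3.2, a description determines the metric within $\widetilde O(n^{1/2-\zeta})$, so these descriptions are distinct.

Lemma 2.4 now gives error $n^{1/2-\zeta/2+o(1)}$. ∎

## 4 An $(\varepsilon,\delta)$-DP Algorithm for All-Pairs Distances

**Theorem 2.** *For every $K$ there is $c>0$ with the following property. For every graph and $\varepsilon,\delta\in(0,1)$, some mechanism is $(\varepsilon,\delta)$-DP for single-edge neighbors and, on weights at most $n^K/\varepsilon$, has error $O(n^{1/3-c}\operatorname{polylog}(1/\delta)/\varepsilon)$ with probability $1-1/n$.*

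Here the hub distances are released first, so they need not be described.

> **Tube-APSD**
> 1. Put $S=n^{1/3+\zeta}$, and sample each vertex into $H$ with probability $4\ln n/S$.
> 2. Release the distances within $H$ by Proposition 2.1, with parameters $(\varepsilon/2,\delta)$. Let $\alpha_0=n^{1/3-\zeta/2+o(1)}\operatorname{polylog}(1/\delta)$ be its error bound for $\widetilde O(n/S)$ terminals.
> 3. Let $\mathcal W$ consist of the vectors in $\Omega$ for which $H$ is an $S$-hub set and the released values have error at most $\alpha_0$.
> 4. Run the mechanism of Lemma 2.4 for $\mathcal W$, with $\alpha=4\alpha_0+n^{1/3-\zeta/2}$.

### 4.1 Proof of Theorem 2

By Lemma 3.2, two vectors in $\mathcal W$ with a common sketch have metrics within $2\alpha_0+\widetilde O(n^{1/3-\zeta})\le\alpha$. So Proposition 3.1 verifies the hypothesis of Lemma 2.4 for every outcome of the first two steps.

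Privacy follows by composition. The input lies in $\mathcal W$ with probability $1-1/(2n)$, and then the error is $\alpha n^{o(1)}$ except with probability $n^{-2}$. ∎

## 5 Compressing Distances with Small Tubes

We prove Proposition 3.1. Fix an unknown metric $d$ on $V$, a known metric $\rho\ge d$, unknown masses $\mu(z)\ge0$, and $\gamma\in(0,1/2)$. Put $p=200$. Until Section 5.5, implicit constants are absolute.

### 5.1 Probes and Amplifiers

**Definition 3** (Instances). An *instance* consists of a known set $U\subseteq V$, an unknown set of pairs in $U$ called *links*, and numbers $\theta>0$ and $b\ge1$. We require that $\rho\le(1+\theta)d+b$, and that any two points of $U$ are joined by a chain of links with excess at most $b$. The instance is *$F$-fine at precision $\Sigma$* if $\theta\le1/F$ and $b\le\Sigma/F$.

From now on, $|T|$ counts only points of $U$.

**Definition 4** (Accuracy).

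- A pair is *$(S,\sigma)$-thin*, for $S\ge1$, if its tubes satisfy $|T_{\lambda\sigma}|\le\lambda^pS$ for all $\lambda\ge1$.
- A *scope* $\mathcal R$ is a set of triples such that $(u,v,\Sigma)\in\mathcal R$ and $\mathrm{ex}(y,y'\mid u,v)+\sigma\le\Sigma$ imply $(y,y',\sigma)\in\mathcal R$. For $C\subseteq V$, the triples of $\mathcal R$ with $T_\sigma(u,v)\subseteq C$ form a scope $\mathcal R[C]$.
- A *table* is a metric $D$ on $U$ with $d\le D\le\rho$. Any upper bounds on $d$ give a table after taking their closure with $\rho$.
- A table is *$(S,\sigma)$-accurate on $\mathcal R$* if $D(u,v)\le d(u,v)+\sigma$ whenever $(u,v,\sigma)\in\mathcal R$ and $(u,v)$ is a link or is $(S,\sigma)$-thin.

Accuracy on thin pairs gives a linear bound on other pairs.

**Lemma 5.1.** *Let $(u,v)$ be $(S^*,\Sigma)$-thin, let $S\le S^*$, and let $(S^*/S)^{1/p}\sigma\le\Lambda\le\Sigma/4$.*

*(a) If $\mathrm{ex}(y,y'\mid u,v)\le\Sigma/2$, then $|T_\tau(y,y')|\le(\tau/\sigma)^pS$ for all $\tau\ge\Lambda$.*

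*(b) Suppose that $b\le\sigma$, $10\theta\Sigma\le\sigma$ and $\mathrm{ex}(y,y'\mid u,v)\le\Sigma/4$. If $D$ is $(S,\sigma)$-accurate on a scope containing $(y,y',2\sigma)$, then*
$$D(y,y')\le d(y,y')+\sigma\big(3+8|T_{2\Lambda}(y,y')|/S\big).$$

*Proof.* (a) For $\tau\le\Sigma/2$, the size is at most $S^*\le(\Lambda/\sigma)^pS$. For larger $\tau$, it is at most $(2\tau/\Sigma)^pS^*\le(\tau/\Lambda)^pS^*\le(\tau/\sigma)^pS$.

(b) Cut a chain of links from $y$ to $y'$ by Observation 2.6(3), with $s=S$. Light pieces are $(S,\sigma)$-thin by (a). Short pieces have error at most $10\theta\Sigma+b$, since $D\le\rho$. So each piece has error at most $2\sigma$, and the chain adds at most $b$. ∎

A *cluster* is a set $C\subseteq V$ with a label $\Delta\ge1$ that is a power of two and bounds its $\rho$-diameter. With balls taken in $\rho$, its *weight* is
$$W(C)=\sum_{z\in C}\mu(z)\big(\Delta\,|B(z,\Delta/8)|\big)^\gamma\ge\mu(C).$$
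Ball sizes in this formula and the next lemma count all points of $V$.

**Lemma 5.2.** *Every cluster $C_0$ has a random family of subclusters, chosen independently of $\mu$, with expected total weight $O(W(C_0)/\gamma)$. For all $z\in C_0$ and $t\ge1$, some member of diameter $O(t/\gamma)$ contains $C_0\cap B(z,t)$.*

*Proof.* Include $C_0$, whose label is $\Delta$. For each power of two $1\le\Delta'\le\Delta/8$, put $t=\gamma\Delta'/32$ and draw independent partitions from Proposition 2.3 at scale $\Delta'$. Each $x\in C_0$ is *served* by the first part that contains $B(x,t)$. For each part, take the union of the balls it serves, intersect with $C_0$, and give it label $\Delta'$.

A point $z$ enters at most one cluster per partition. It enters none after the first partition that leaves $B(z,2t)$ uncut. So its expected multiplicity is at most $(|B(z,\Delta')|/|B(z,\Delta'/8)|)^\gamma$. The expected weight at this scale is thus at most $(\Delta'/\Delta)^\gamma W(C_0)$. Sum over $\Delta'$. Larger radii are handled by $C_0$. ∎

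**Definition 5** (Schemes). A *probe* $(C,\sigma)$ of size $S$ has *price* $W(C)/\sigma$. Its answer is a table that is $(S,\sigma)$-accurate on $\mathcal R[C]$. Answers to all possible probes are fixed in advance.

Given $(C_0,\Sigma)$, a *scheme* draws a random list of probes on subclusters of $C_0$. The list's distribution depends only on $\rho$, $C_0$, $\Sigma$ and the scheme's parameters. A decoder that also knows $U$ and $S$ then reads some of the answers.

- The scheme has *ratio* $J$ if, for every $S$ and $\mathcal R$, its output is $(SJ,\Sigma)$-accurate on $\mathcal R[C_0]$, except with a stated failure probability.
- It has *cost* $A$ if, for every $\mu$, the expected total price is at most $A\,W(C_0)/\Sigma$.

Schemes compose: answer each probe of one by an independent run of another. Ratios and costs multiply. If the first reads at most $Q$ answers and each fails with probability at most $f$, its failure probability grows by at most $Qf$. To see this, replace failed answers by $d$, and compare the two runs until a failed answer is read.

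**Definition 6.** A *$(J,\xi)$-amplifier* is a scheme for $J^3$-fine instances with $|U|\le J^p$. It has ratio $J$, cost $J^{1-\xi}$ and failure probability at most $1/10$. It uses precisions in $[\Sigma J^{-2+\xi},\Sigma J^{-2/3}]$ and reads at most $\exp(\log^3J)$ answers.

### 5.2 Gaining a Factor of Two

**Lemma 5.3.** *There is a constant $C_1$ such that, for $L\ge\max(2,\log|U|)$ and $J\ge(L/\gamma)^{C_1}$, there is a scheme for $J^3$-fine instances with ratio $J$, cost $J/2$ and failure probability $e^{-L}$. It uses precisions in $[\Sigma J^{-3/2},\Sigma J^{-2/3}]$ and reads at most $|U|^2+1$ answers.*

*Proof.* Rescale lengths so that $\Sigma=J/4$, and write $\nu(A)=|A|/S$. Put
$$R=10^4,\qquad M=J^{1/(10R)},\qquad t_i=\sqrt J\,M^{2i}\quad(0\le i\le R).$$
Let $\varphi>0$ be a small constant, chosen after $R$. An $o(\cdot)$ term has a coefficient that tends to zero as $C_1$ grows.

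Probe $(C_0,1)$ and call the answer $D$. Draw the family of Lemma 5.2, and probe each member at precision $\varphi$, independently with probability $\eta=\Theta(\varphi\gamma)$. Choose the constant so that the expected total price is at most $2W(C_0)$. The cost is then $J/2$.

To each pair $(z,z')$ with $z\in C_0$, assign a member that covers the radius $\max(1,2\rho(z,z'))$ around $z$, in the sense of Lemma 5.2. Let $\widetilde D(z,z')$ be that member's answer, whether or not it was probed. If $z\notin C_0$, put $\widetilde D(z,z')=\infty$.

> **Optimistic-Route** for a pair $(a,a')$ and $i<R$, with $t=t_i$, $t'=t_{i+1}$ and $g=64Mt$
> 1. Let $X=\{z\in U:D(a,z)+D(z,a')\le D(a,a')+23t'\}$.
> 2. For $q,q'\in X$ with $D(q,q')>10\Sigma$, let $Y(q,q')$ contain as many points $z\in X$ with $D(q,z)+D(z,q')\le D(q,q')+23t$ as possible, subject to $\nu(Y)\le t$. For other pairs let $Y=\emptyset$. Let $Q$ be a shortest $a$–$a'$ path in $X$ for the weights $\omega=D-8\nu(Y)\ge0$.
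> 3. Split the hops of $Q$ into consecutive groups, completing a group when its total $\nu(Y)$ reaches $Mt$. In each even group followed by a complete group, independently pick a uniform pair (hop, point of its set $Y$). Insert that point into the hop. This gives a chain $Q'$ with *waypoints* $a=z_0,z_1,\dots,z_k=a'$.
> 4. Let $\ell_j$ be the $D$-length of the *segment* of $Q'$ from $z_{j-1}$ to $z_j$. Let $x_j$ be $\widetilde D(z_{j-1},z_j)$ clipped to $[\ell_j-g,\ell_j]$. Let $\chi_j$ indicate that its cluster was probed, and let $n_C$ count the segments assigned to $C$. Return
> $$\sum_j\ell_j-\sum_j\frac{\chi_j}{\eta}(\ell_j-x_j)+\frac g\eta\sqrt{\Theta(L)\sum_Cn_C^2}.$$

Run this $\Theta(L)$ times for every pair and every $i$. Output the closure of $D$ and the returned values.

**Validity.** We have $x_j\ge d(z_{j-1},z_j)$, so $\sum_jx_j\ge d(a,a')$. Without its last term, the *margin*, the returned value has mean $\sum_jx_j$ over the probing coins. By Hoeffding's inequality, except with probability $e^{-L}/2$, every returned value lies between $\sum_jx_j$ and $\sum_jx_j$ plus twice its margin. So the output is a table. It is accurate on links because $D$ is.

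Now fix an $(SJ,\Sigma)$-thin pair with $(u,v,\Sigma)\in\mathcal R[C_0]$. Lemma 5.1, with $2\Lambda=t_0$, gives
$$D(y,y')\le d(y,y')+3+8\nu(T_{t_0}(y,y'))\quad\text{if }\mathrm{ex}(y,y'\mid u,v)\le\Sigma/4.\tag{1}$$

**Choosing a scale.** Take a chain of links from $u$ to $v$. Cut it by Observation 2.6(3), with $\Lambda=100t_R$ and $s=t_RS$. A piece is *dead* if it is short or a link, and *live* otherwise. For $i=R-1,\dots,0$, cut each live piece of level $i+1$ again, with $\Lambda=100t_i$ and $s=t_iS$. Each such piece produces at most $5M^2$ pieces, so level $i$ has $O(J/t_i)$ pieces.

On dead pieces, $D$ has error at most $2$. A live piece $I=(y,y')$ of level $i$ has $\nu(T_{100t_i}(I))\le t_i$. So (1) gives
$$D\le d+11t_i\quad\text{on }(y,z)\text{ and }(z,y')\text{ for every }z\in U\cap T_{50t_i}(I).\tag{2}$$

Let $A_i$ be the union of $T_{50t_i}(I)$ over the live pieces of level $i$. Then $A_0\subseteq\dots\subseteq A_R\subseteq T_\Sigma(u,v)$, so some $i<R$ has $\nu(A_{i+1}\setminus A_i)\le J/R$. Fix this $i$, and put $t=t_i$ and $t'=t_{i+1}$.

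Call the live pieces of level $i+1$ *blocks*. The *anchors* of a block $B$ are the tubes $T_{50t}(I)$ of its live subpieces of level $i$. Let $\mathrm{Bad}(B)$ be $T_{50t'}(B)$ minus its anchors. By Observation 2.6(2), each point lies in the tubes of at most two blocks. Also, $T_{50t'}(B)$ meets at most two anchors of other blocks. Hence
$$\sum_B\nu(\mathrm{Bad}(B))\le2J/R+o(J).\tag{3}$$

**The route in a block.** Let $B=(a,a')$. By (2),
$$U\cap T_{t'}(B)\subseteq X\subseteq T_{34t'}(B),\qquad\nu(X)\le t'.$$
For a live subpiece $I$, (2) also shows that every point of $U\cap T_{t_0}(I)$ is eligible for $Y(I)$. So $\omega(I)\le d(I)+3$ by (1). Therefore the $\omega$-distance between any two level-$i$ cut points of $B$ exceeds their true distance by at most $b+15M^2\le t$.

Each point belongs to $Y$ for at most two hops of $Q$. Otherwise, rerouting through it would add at most $62t$ to the $\omega$-length and skip a hop of weight at least $10\Sigma-8t$.

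It follows that $\sum_Q\nu(Y)\le2t'$, that $k\le M+1$, and that $Q'$ has excess at most $18t'$. Each segment meets at most four groups, so the sum of $8\nu(Y)$ over its hops is at most $g$. If $k>1$, each segment contains a complete group. In all cases, its endpoints are at distance at least $8\Sigma$.

The tube $T_{2\varphi}(z_{j-1},z_j)$ therefore lies in the assigned cluster. Lemma 5.1 and Observation 2.6(2) give
$$\widetilde D(z_{j-1},z_j)\le d(z_{j-1},z_j)+e_j,\qquad\sum_je_j\le20\varphi t',\tag{4}$$
where $e_j=\varphi(3+8\nu(T_{t_0}(z_{j-1},z_j)))$.

Segments assigned to $C$ start in $C$ and have length $\Omega(\gamma\operatorname{diam}C)$. They are disjoint parts of a chain whose excess is much smaller than their lengths. So $n_C=O(1/\gamma)$, and the margin is $O\big(Mt\sqrt{LM/\gamma}/\eta\big)=o(t')$.

**The loss from the waypoints.** Call $a$ and $a'$ *good*. Call an inner waypoint good if it lies in an anchor that contains no other inner waypoint. Put $\pi=d(a,\cdot)$. We claim that if the good waypoint $z$ precedes the good waypoint $z'$, then
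$$\max\{d(z,z'),\ \omega\text{-distance}(z,z')\}\le\pi(z')-\pi(z)+O(t).\tag{5}$$

Let their anchors come from the distinct subpieces $(y_1,y_2)$ and $(y_3,y_4)$. Up to $O(t)$, we have $\pi(z)\in[\pi(y_1),\pi(y_2)]$, and likewise for $z'$. Since $\pi(z')-\pi(z)\ge d(z,z')-18t'>\Sigma$, the first subpiece precedes the second. Walk from $z$ to $y_2$, along the cut points to $y_3$, and then to $z'$. Membership in the anchors gives
$$d(z,y_2)\le\pi(y_2)-\pi(z)+O(t),\qquad d(y_3,z')\le\pi(z')-\pi(y_3)+O(t).$$
By (2) and the bound for cut points, the walk's $\omega$-length exceeds its true length by $O(t)$. This proves (5). If $z=a$ or $z'=a'$, omit the corresponding connecting hop.

Charge the two halves of a subdivided hop their $D$-lengths. Each insertion then raises the $\omega$-length of the shortest path $Q$ by at most $31t$. Considering only the insertions numbered $j$ through $j'$, we get
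$$\ell_{j+1}+\dots+\ell_{j'}\le\omega\text{-distance}(z_j,z_{j'})+(j'-j)(g+O(t)).\tag{6}$$

Now let $z_j,z_{j'}$ be consecutive good waypoints. If $j'=j+1$, then (4)–(6) give
$$x_{j'}\le\max\{\ell_{j'}-g,\ \widetilde D(z_j,z_{j'})\}\le\pi(z_{j'})-\pi(z_j)+e_{j'}+O(t).$$
Otherwise use $x_l\le\ell_l$, (5), (6) and $j'-j\le2(j'-j-1)$. If $N_0$ waypoints are not good, summing yields
$$\sum_jx_j\le d(a,a')+2gN_0+20\varphi t'+O(Mt).$$

The expected number of inner waypoints in $\mathrm{Bad}(B)$ is at most $2\nu(\mathrm{Bad}(B))/(Mt)$. Each anchor contains at most $2/M$ inner waypoints in expectation. By independence, the expected number of ordered pairs sharing an anchor is at most $5M^2(2/M)^2=20$. So, by Markov's inequality, each repetition satisfies
$$\sum_jx_j\le d(a,a')+512\,\nu(\mathrm{Bad}(B))+20\varphi t'+o(t')$$
with probability at least $1/2$.

Except with probability $e^{-L}/2$, some repetition succeeds for every block of every target pair. Add up the blocks and the dead pieces between them. By (3), the error at $(u,v)$ is at most $1024J/R+O(\varphi J)+o(J)\le J/4=\Sigma$. ∎

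### 5.3 Passing to a Skeleton

An amplifier for small instances can be used inside a much larger instance. The next scheme uses probes of two sizes.

**Lemma 5.4.** *Suppose that a $(9J,\xi)$-amplifier exists, with $\xi\le1/3$. Let $L\ge\max(2,\log|U|)$, let $J\ge C_2L$ for a large constant $C_2$, and let $S\ge J^{2p}$. On a $J^{3p}$-fine instance, an $(SJ,\Sigma)$-accurate table on $\mathcal R[C_0]$ can be obtained with failure probability $e^{-L}$ from the following probes.*

| Size | Expected price, in units of $W(C_0)/\Sigma$ | Precisions |
|---|---|---|
| $S$ | $O(LJ^{1-\xi})$ | $[\Sigma J^{-2+\xi}/648,\ \Sigma J^{-2/3}]$ |
| $S/J^{2p}$ | $O(L^2J^{2p-\xi})$ | $[\Sigma J^{-2p-2},\ \Sigma J^{1-2p}]$ |

*The decoder reads $O(|U|^2L\exp(\log^3 9J))$ answers.*

*Proof.* Probe $(C_0,\Sigma J^{-2/3})$ with size $S$. The answer $D$ handles links. Sample a set $Z\subseteq U$ at rate $q=4J/S$. For each pair $(u,v)$, let
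$$X=\{z\in U:D(u,z)+D(z,v)\le D(u,v)+23J^{1/3}\Sigma\},\qquad U'=(X\cap Z)\cup\{u,v\}.$$
Skip the pair if $|U'|>J^p$.

**The inner instance.** Put $b_1=\Sigma J^{-p-4}$ and $b'=\Sigma J^{-4}$. Call $(y,y')$ an *inner link* if every $z\in U'$ with $d(y,z)+d(z,y')<d(y,y')+b_1$ is within $b'$ of $y$ or $y'$.

Between any two points of $U'$, choose a chain of distinct points that minimizes its length minus $b_1$ times its number of hops. Its excess is at most $b'$. We check that each hop $(y,y')$ is an inner link. A point $z$ as above must lie on the chain, since otherwise inserting it would help. If it precedes $y$, then $d(z,y)+d(y,y')\le d(z,y')+b'$, so $2d(z,y)<b'+b_1$. The other case is symmetric. Thus $U'$ is an instance, and it is $(9J)^3$-fine at precision $\Sigma/8$.

Run the amplifier $\Theta(L)$ times on $(C_0,\Sigma/8)$, with size $J$, using the same probe lists for all pairs. Answer its probe $(C,\sigma)$ by the closure of two outer answers:

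- the probe $(C,\sigma)$ of size $S$;
- the probe $(C,\sigma'')$ of size $S/J^{2p}$, where $\sigma''=\sigma J^{1-2p}/(C_3L)$ for a large constant $C_3$.

Take the median estimate for $(u,v)$, and output the closure of these medians and $D$. The prices, precisions and number of reads are as stated. Applying the amplifier's guarantee with the empty scope shows that all medians are upper bounds on $d$, except with probability $e^{-L}/3$.

**Accuracy.** Consider all tubes in $U$, and all sets
$$F(y,y')=\{z\in U\cap T_{b_1/2}(y,y'):d(z,y)>b',\ d(z,y')>b'\}.$$
There are $O(|U|^3)$ such sets. Except with probability $e^{-L}/3$, each such set $A$ satisfies
$$q|A|/2-O(L)\le|A\cap Z|\le2q|A|+O(L),\tag{7}$$
where the $O(L)$ terms are at most $J/2$.

Let $(u,v)$ be $(SJ,\Sigma)$-thin, with $(u,v,\Sigma)\in\mathcal R[C_0]$. By Lemma 5.1, $D$ has error at most $11J^{1/3}\Sigma$ on $(u,z)$ and $(z,v)$ for $z\in U\cap T_{\Sigma/4}(u,v)$. Hence
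$$U\cap T_{\Sigma/4}(u,v)\subseteq X\subseteq T_{34J^{1/3}\Sigma}(u,v).$$
By thinness and (7), $|U'|\le J^p$, and $(u,v)$ is $(9J^2,\Sigma/8)$-thin in $U'$.

It remains to show that the inner answers are accurate on $\mathcal R'[C]$, for the scope
$$\mathcal R'=\{(y,y',\sigma):\mathrm{ex}(y,y'\mid u,v)+\sigma\le\Sigma/8\}\subseteq\mathcal R.$$
Let $(y,y',\sigma)\in\mathcal R'[C]$.

*Thin pairs.* Suppose that $(y,y')$ is $(J,\sigma)$-thin in $U'$. For $\lambda\sigma\le\Sigma/8$, we have $U\cap T_{\lambda\sigma}(y,y')\subseteq X$, so (7) bounds its size by $\lambda^pS$. Lemma 5.1(a) gives the same bound for larger $\lambda$. The pair is therefore $(S,\sigma)$-thin in $U$, and the first probe answers it.

*Inner links.* Here $F(y,y')$ lies in $X$ and misses $Z$, so $|F(y,y')|=O(LS/J)$. Take an outer chain of links from $y$ to $y'$. Let $x$ be its first point farther than $\Sigma$ from $y$, and $x'$ its last point farther than $\Sigma$ from $y'$.

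Apart from the portion from $x$ to $x'$, which may be absent, the chain consists of at most two short pairs and two links. These contribute error $O(\sigma'')$. For the middle portion, the triangle inequality gives $U\cap T_{b_1/4}(x,x')\subseteq F(y,y')$. Apply Lemma 5.1(b) to the second probe, with $\Lambda=b_1/8\ge J^{(2p+1)/p}\sigma''$. The total error is $O(\sigma''LJ^{2p-1})\le\sigma$.

So the amplifier's guarantee applies to $(u,v)$. All the medians are accurate except with probability $e^{-L}/3$. ∎

### 5.4 A Polynomial Gain

**Lemma 5.5.** *There is a constant $c_1>0$ such that, for all small enough $\gamma$ and all $J\ge e^{1/\gamma}$, a $(J,\xi_0+(\log J)^{-1/2})$-amplifier exists, where $\xi_0=c_1/\log(1/\gamma)$.*

*Proof.* Put $L=\log^3J$. We may assume that the stated exponent is at most $1/(4p)$.

**Base case.** Suppose that $\log J\le\gamma^{-3}$. Compose $k=\lfloor\log J/(C_1\log(L/\gamma))\rfloor$ copies of Lemma 5.3, each with ratio $J^{1/k}$. Every call has precision at least $\Sigma J^{-3/2}$, so the fineness conditions hold. The composition reads $\exp(O(\log^2J))$ answers, and hence fails with probability at most $1/10$. Its cost is
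$$J2^{-k}=J^{1-\Omega(1/\log(1/\gamma))}.$$
This suffices, because $(\log J)^{-1/2}\le\sqrt\gamma$.

**Inductive step.** For larger $J$, put $k=\lfloor\sqrt{\log J}\rfloor$ and $J_1=J^{1/k}$. By induction on $\lfloor\log_2J\rfloor$, a $(9J_1,\xi)$-amplifier exists with $\xi=\xi_0+(\log9J_1)^{-1/2}$.

We build schemes of ratio $J_1^i$ and cost $\kappa_i$ for $0\le i\le k$. For $i=0$, use the probe itself. For $1\le i\le2p$, use one probe of precision $\Sigma/(11J_1^i)$ and Lemma 5.1(b), so $\kappa_i\le11J_1^i$. For later levels, Lemma 5.4 gives
$$\kappa_{i+1}\le C_4LJ_1^{1-\xi}\big(\kappa_i+LJ_1^{2p-1}\kappa_{i-2p}\big).$$
Put $A=2C_4LJ_1^{1-\xi}$. Since $2p\xi\le1/2$ and $L\le\sqrt{J_1}$, induction on $i$ gives $\kappa_i\le J_1A^i$.

A call that descends $j$ levels multiplies the precision by a factor in $[(J_1^{-2+\xi}/648)^j,\ J_1^{-2j/3}]$. So the final cost and precision range are those of a $(J,\xi')$-amplifier with
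$$\xi'=\xi-O\big(1/k+\log L/\log J_1\big)=\xi-O\big(\log\log J/\sqrt{\log J}\big).$$
As $\xi-\xi_0=\Theta((\log J)^{-1/4})$, we have $\xi'\ge\xi_0+(\log J)^{-1/2}$.

Every call has precision at least $\Sigma J^{-2}$, and $k\ge3p$, so every call is $J_1^{3p}$-fine. Each level reads $\exp(O(\log^{3/2}J))$ answers. The composition thus reads $\exp(O(\log^2J))$ answers and fails with probability at most $1/10$. ∎

### 5.5 Proof of Proposition 3.1

Put $\zeta=\xi_0/(1200p)$. Choose $\gamma$ so small that $(K+3)\gamma\le\zeta$, which is possible because $\xi_0/\gamma\to\infty$.

Partition $\mathcal F$ by the metric $\rho$ of Lemma 2.5(a). There are $\exp(\widetilde O(rn^{-0.01}))$ parts, so it suffices to treat one. For $w$ in this part, put $x=w-w^0$, $d=d_w$ and $\mu(z)=\sum_{e\ni z}|x_e|$.

Take $U=V$, $\theta=n^{-0.01}$ and $b=n^{0.1}$. The links are the edges of shortest paths, and the scope contains all triples. The cluster $V$ has label at most $n^{K+2}$, so $W(V)\le2rn^\zeta$.

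**Answering probes.** For a probe $(C,\sigma)$ of size $S$, choose a power of two $a\in(\sigma/(4S),\sigma/(2S)]$. For each edge inside $C$, round $x_e$ toward zero to a multiple of $a$. This gives an upper bound on $w_e$ with error at most $\sigma/S$. A shortest path of a thin pair in scope lies in $C$ and has at most $S$ vertices. So the closure of these bounds and $\rho$ is a valid answer.

At most $4SW(C)/\sigma$ rounded values are nonzero. The *transcript* records, for each edge, its value on the finest grid used. This determines its values on all coarser grids.

**Running the scheme.** Apply Lemmas 5.4 and 5.5 with
$$J=n^{1/(300p)},\qquad SJ=n^{1/4},\qquad\Sigma=n^{1/4-2\zeta},\qquad L=\log^2n.$$
The instance is $J^{3p}$-fine, and $J^{\xi_0}=n^{4\zeta}$. The expected number of nonzero transcript entries is
$$\widetilde O\big(SJ^{1-\xi_0}W(V)/\Sigma\big)=\widetilde O(rn^{-\zeta}).$$
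With probability at least $1/2$, decoding succeeds and the transcript has $\widetilde O(rn^{-\zeta})$ nonzero entries. Fix coins for which this happens for half of the part. There are $\exp(\widetilde O(rn^{-\zeta}))$ such transcripts.

Each successful output $D$ is $(n^{1/4},\Sigma)$-accurate. Every pair is $(n,4\Lambda)$-thin, where $\Lambda=n^{1/p}\Sigma$. Since $40\theta\Lambda\le\Sigma$, Lemma 5.1(b) gives
$$D(u,v)\le d(u,v)+3\Sigma+8n^{-2\zeta}|T_{2\Lambda}(u,v)|,$$
and $2\Lambda\le\Lambda_0$. Links have error at most $\Sigma$. Pairs at distance at most $\Lambda_0\log^2n$ have error at most $\Lambda_0$, because $D\le\rho$. So $D$ is a sketch of $w$. ∎

## 6 Conclusion and Future Work

For polynomially bounded weights, the optimal exponent of $(\varepsilon,\delta)$-DP APSD on general graphs is strictly below $1/3$. We leave open whether it equals $1/4$. A compression theorem with error $\sqrt S$ on tubes of size $S$ would point to that value. It also remains to obtain a polynomial improvement efficiently, for unbounded weights, or for directed graphs.

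## A Proof of Lemma 2.4

Assume that $\mathcal W\neq\emptyset$, and write $B(w,r)$ for $\ell_1$-balls in $\mathcal W$. After doubling $\alpha$, each ball of radius $r\ge\alpha$ splits into at most $\exp(rn^{-\xi})$ *classes*, within which metrics differ by at most $\alpha$.

Put $I=\lceil2^{\sqrt{\log n}}\rceil$. For $j=j_0,\dots,0$, put $R=\alpha I^j$ and $\kappa=8^{-j-1}$. Here $j_0=O(\sqrt{\log n})$ is chosen so that the first $R$ bounds the diameter of $\mathcal W$. Always $\kappa\ge n^{-\xi}$ and $\kappa\alpha\ge1$.

We maintain distributions $g(x,\cdot)$, for $x\in\mathcal W$, on a finite set of metrics. Each is supported within $\tau$ of $d_x$, and
$$\sum_y\sup_{x\in B(w,r)}g(x,y)\le e^{\kappa r}\qquad(w\in\mathcal W,\ r\ge R).\tag{8}$$
Initially, send each $x$ to a representative of its class in all of $\mathcal W$, and take $\tau=\alpha$.

Define
$$\phi(x,y)=\sup_{x'\in\mathcal W}g(x',y)e^{-2\kappa\|x-x'\|_1}.$$
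Summing (8) over shells of width $R$ gives $\sum_y\phi(x,y)\le2e^{\kappa R}$ for $x\in\mathcal W$.

**One round.** Put $R'=R/I$. Let $\psi(t)=\exp(-\kappa R'(t-\tau)_+/\alpha)$ for $t\le\tau+I\alpha$, and $\psi(t)=0$ otherwise. Define
$$\tilde g(x,y)=\phi(x,y)\,\psi(\|y-d_x\|_\infty),\qquad Z(x)=\sum_y\tilde g(x,y)\ge1.$$
If $x,x_0$ lie in one class of a ball of radius $r\ge R'$, then
$$\tilde g(x,y)\le e^{4\kappa r+\kappa R'}\big(\tilde g(x_0,y)+e^{-\kappa R}\phi(x_0,y)\big).$$
Taking the supremum over the class and summing over $y$ gives at most $3e^{5\kappa r}Z(x_0)$, for every $x_0$ in the class.

So the normalized distributions $\tilde g/Z$ contribute at most $3e^{5\kappa r}$ per class. There are at most $e^{\kappa r}$ classes. Hence (8) holds with $8\kappa$, $R'$ and $\tau+I\alpha$.

**The mechanism.** At the end, $\kappa=1/8$, $R=\alpha$ and $\tau=\alpha n^{o(1)}$. On any input $w$, output $y$ with probability proportional to $\phi(w,y)$. Neighbors are at distance at most $\varepsilon$ in our units, so the privacy loss is at most $4\kappa\varepsilon=\varepsilon/2$.

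For $w\in\mathcal W$, the normalizing sum is at least $1$. An output farther than $\tau+3\alpha$ from $d_w$ receives no contribution from $B(w,3\alpha)$. By (8), such outputs have total weight at most $2e^{-\alpha/4}\le n^{-2}$. ∎

## B Proof of Lemma 2.5

Let $0<\theta\le1$ and $1\le\beta\le r$, and put $x=(w-w^0)_+$.

**Removing underestimates.** Start with $\hat x_e=r/|E|$, and write $\hat w=w^0+\hat x$. Suppose that some pair's canonical $\hat w$-shortest path $P$ has $x(P)>(1+\theta)\hat x(P)+\beta$. Record the pair, multiply $\hat x$ by $1+\theta$ on $P$, and repeat.

The potential $\Phi=\sum_e\big(x_e\ln(x_e/\hat x_e)-x_e+\hat x_e\big)$ is nonnegative and starts at $O(r\log n)$. Each step changes it by
$$-x(P)\ln(1+\theta)+\theta\hat x(P)\le-\beta\theta/2.$$
So there are $\widetilde O(r/(\theta\beta))$ steps. Also $\|\hat x\|_1\le2\Phi+2r=O(r\log n)$. At termination,
$$d_w\le d_{\hat w}+\theta\min\{d_{\hat w},\|\hat x\|_1\}+\beta.\tag{9}$$

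**Removing overestimates.** The vector $y=(\hat w-w)_+$ has $\ell_1$-norm $O(r\log n)$. Fix a $w$-shortest path for each pair. Sampling edges with probability $\min(1,5y_e\ln n/\beta)$ shows that some set $F$ of $\widetilde O(r/\beta)$ edges meets every subpath of these paths with $y$-weight above $\beta$. Let $Z$ be its set of endpoints.

Call a pair *safe* if $d_{\hat w}\le d_w+\beta$ on it. Each fixed path splits at vertices of $Z$ into safe pairs and edges of $F$. Below, recorded distances are rounded up to positive multiples of $\beta$.

**(b)** Take $\theta=\beta/r$ and record all distances within $Z$. By (9), $d_{\hat w}+O(\beta\log n)$ is an upper bound on $d_w$. Every pair is joined by at most two safe pairs and one recorded pair. So the closure has error $\widetilde O(\beta)$.

**(a)** Take $\theta=n^{-0.01}/3$ and $\beta=n^{0.05}$. On $Z$, the safe pairs and the edges of $F$, weighted by $d_w$, form a graph with metric $d_w$. Add the edges of Proposition 2.2, and record the distances of these edges and of $F$.

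Let $\rho$ be the closure of the recorded values and of $(1+\theta)d_{\hat w}+\beta$. By (9), $\rho\ge d_w$. Every pair has a $(1+\theta)$-approximate chain of $O(\theta^{-4})$ safe or recorded pairs, so
$$\rho\le(1+\theta)^2d_w+O(\theta^{-4}\beta)\le(1+n^{-0.01})d_w+n^{0.1}.$$
The description has $\widetilde O\big(r/(\theta\beta)+rn^{1/31}/\beta\big)=\widetilde O(rn^{-0.01})$ bits. ∎
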